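\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zjs}{\mathcal{Z}}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Strict comparison and $\Zjs$-absorption via exposed states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Matui and Sato on simple nuclear
C$^*$-algebras with finitely many extremal traces, which identifies
$\Zjs$-absorption with strict comparison, with excision in small central
sequences, and with property (SI). The main step, from strict comparison to
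excision, is reduced to functional calculus and elementary convexity. It uses
no representation theory and no von Neumann algebras.
\end{abstract}

\section{Introduction}\label{Sec1}

The algebra $\Zjs$ of X. Jiang and H. Su \cite{JS} is a simple inductive limit
of dimension drop algebras which $K$-theory and traces cannot distinguish from
$\C$. A C$^*$-algebra $A$ with $A\otimes\Zjs\cong A$ is called
$\Zjs$-absorbing, and this is the regularity hypothesis in the classification
of simple nuclear C$^*$-algebras.

A. S. Toms and W. Winter predicted that, for these algebras,
$\Zjs$-absorption amounts to strict comparison. One direction is due to
M. R\o rdam \cite{Ror}. H. Matui and Y. Sato \cite{MS} obtained the converse
when there are finitely many extremal traces, and their result was extended to
compact finite-dimensional extreme boundaries in \cite{KR,Sat2,TWW}. In 2026
the restriction on traces was removed by the work of H. Thiel \cite{Thi} and
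S. Evington et al.\ \cite{EHSSTW}, and separately in \cite{OAI}. The main
technical result of \cite{MS} remains an ingredient of the proof in
\cite{EHSSTW}.

Our purpose is to give a simpler proof of the theorem of Matui and Sato.

\begin{theorem}[{\cite[Theorem 1.1]{MS}}]\label{ThmMain}
Suppose that $A$ is a unital separable simple infinite-dimensional nuclear
C$^*$-algebra whose set of extremal tracial states is finite and non-empty.
The four conditions below are equivalent.
\begin{enumerate}
\item $A$ is $\Zjs$-absorbing.
\item Strict comparison holds in $A$.
\item Every completely positive map $A\to A$ can be excised in small central
sequences.
\item Property (SI) holds for $A$.
\end{enumerate}
\end{theorem}

Write $T(A)$ for the set of tracial states. Traces are extended to $M_k(A)$
without normalization, and $d_\tau(a)=\lim_m\tau(a^{1/m})$ for
$a\in M_k(A)_+$. \emph{Strict comparison} means that, for all $k$ and all
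$a,b\in M_k(A)_+$ such that $d_\tau(a)<d_\tau(b)$ for every $\tau\in T(A)$,
the element $a$ is a norm limit of elements $t^*bt$ with $t\in M_k(A)$.
Conditions (iii) and (iv) are explained in Definitions \ref{DefExcision} and
\ref{DefSI}. As in \cite{MS}, they presuppose $T(A)\neq\emptyset$. The
implication (i)$\Rightarrow$(ii) is R\o rdam's theorem that a unital simple
exact $\Zjs$-absorbing C$^*$-algebra has strict comparison
\cite[Corollary 4.6]{Ror}. Apart from this and textbook facts, we quote only
Connes's theorem and the dimension drop criterion for $\Zjs$-absorption, both
stated in Section \ref{Sec4}. All three results predate \cite{MS} and are used
there too.

The core of the theorem is (ii)$\Rightarrow$(iii). In \cite{MS}, Voiculescu's
theorem and Kadison's transitivity theorem approximate a completely positive
map by a sum of maps built from a pure state. Each summand is handled by the
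excision theorem of C. A. Akemann, J. Anderson and G. K. Pedersen \cite{AAP}.
To add the results, a central sequence is split into orthogonal pieces of
large trace, which takes Connes's theorem and a lifting argument. The simplest
earlier proof we know is that of E. Kirchberg and M. R\o rdam
\cite[Section 5]{KR}. They avoid the splitting by approximating with a single
map built from one pure state, which they then excise. Both steps still rely
on the theory of irreducible representations. The versions in
\cite{BBSTWW,Sza} also rest on excision of pure states.

We replace these arguments by two observations. The first is that sums cause
no difficulty. The elements to be added are tracially null, so each can be
chosen orthogonal to its predecessors without affecting any trace estimate
(Lemma \ref{LemComparison}). The second is that, once sums are available, any
set of states with dense convex hull will do, and we may take the exposed
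states. For these, excision is an exact identity with an immediate proof
(Lemma \ref{LemExposed}), and farthest points in a Hilbert space provide
enough of them (Lemma \ref{LemConvex}). Glimm's lemma, the theorems of
Voiculescu and Kadison, and the theorem of \cite{AAP} are then not needed.

Several ingredients have earlier sources. The estimates in Lemma
\ref{LemComparison} adapt those of \cite[Lemmas 2.4 and 2.5]{MS}. Moving one
tracially null element off another also underlies the stability properties of
the trace-kernel ideal in \cite{Sch}. States on $M_k(A)$ are used in a similar
way for purely infinite algebras in \cite{KP}, and a Krein-Milman reduction of
completely positive maps to sums appears in \cite{CGNN}. Lemma \ref{LemConvex}
is a case of the theorem of S. Straszewicz \cite{Str} and V. Klee \cite{Kle},
with the classical proof. Section \ref{Sec4} follows \cite{MS} and \cite{KR}.
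It is included to make the proof complete, and we claim no novelty for it.

We end this section with notation. For a unital separable C$^*$-algebra $A$
with $T(A)\neq\emptyset$, let
\[
A^\infty=\ell^\infty(\N,A)/c_0(\N,A),\qquad A_\infty=A^\infty\cap A',
\]
where $A$ is embedded as the constant sequences. A \emph{limit trace} is a
tracial state on $A^\infty$ of the form
$(x_n)_n\mapsto\lim_{n\to\omega}\tau_n(x_n)$, where $\tau_n\in T(A)$ and
$\omega$ is a free ultrafilter. The least value of a limit trace on a
self-adjoint element $(x_n)_n$ is $\liminf_n\min_{\tau\in T(A)}\tau(x_n)$.
Every limit trace vanishes on the closed ideal
\[
J=\Bigl\{(x_n)_n\in A^\infty\Bigm|
\lim_{n\to\infty}\max_{\tau\in T(A)}\tau(x_n^*x_n)=0\Bigr\}.
\]
We regard $A^\infty$ as the diagonal subalgebra $A^\infty\otimes1$ of
$M_k(A^\infty)$, and write $E_{ij}$ for the matrix units of $M_k$.

The \emph{diagonal argument} refers to the following standard fact. Consider
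countably many $*$-polynomial equations, with coefficients in $A^\infty$, for
an unknown element or column $x$ over $A^\infty$. If there are uniformly
bounded $x^{(m)}$ solving the first $m$ equations with error less than $1/m$,
then there is an exact solution of all of them. Indeed, fix uniformly bounded
representatives, choose $N_1<N_2<\cdots$ so that the $m$ estimates for
$x^{(m)}$ hold in all coordinates $n\geq N_m$, and put $x_n=x_n^{(m)}$ for
$N_m\leq n<N_{m+1}$. If the $x^{(m)}$ are positive contractions in $J$, we can
arrange the same for $x$ by also requiring $\max_\tau\tau(x_n^{(m)})<1/m$ for
$n\geq N_m$.

\section{Excision of exposed states}\label{Sec2}

Throughout this section $A$ is a unital separable C$^*$-algebra with
$T(A)\neq\emptyset$. The goal is Proposition \ref{PropMain}, which contains
our only use of strict comparison.

\begin{definition}[{\cite[Definition 2.1]{MS}}]\label{DefExcision}
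A pair of positive contractions $e=(e_n)_n$ and $f=(f_n)_n$ in $A_\infty$ is
\emph{admissible} if
\[
\lim_{n\to\infty}\max_{\tau\in T(A)}\tau(e_n)=0,\qquad
\lim_{m\to\infty}\liminf_{n\to\infty}\min_{\tau\in T(A)}\tau(f_n^m)>0.
\]
Equivalently, $e\in J$ and there is $c>0$ such that $\tau(f^m)\geq c$ for all
$m\in\N$ and all limit traces $\tau$. A completely positive map
$\varphi:A\to A$ \emph{can be excised in small central sequences} if each
admissible pair $(e,f)$ admits $s\in A^\infty$ with
\[
fs=s,\qquad s^*as=\varphi(a)e\quad\text{for all }a\in A.
\]
\end{definition}

A state $\psi$ on a unital C$^*$-algebra $D$ is \emph{exposed} by $y\in D_+$
if $\psi$ is the one and only state vanishing at $y$. Such an element $y$ is
not invertible.

\begin{proposition}\label{PropMain}
Assume that $A$ is simple and has strict comparison. For $l=1,\dots,L$, let
$\psi_l$ be an exposed state on $M_k(A)$, let $c_{l,1},\dots,c_{l,k}\in A$,
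and put
\[
\varphi_l(a)=\sum_{i,j=1}^k\psi_l(a\otimes E_{ij})\,c_{l,i}^*c_{l,j},
\qquad a\in A.
\]
Then $\varphi_1+\dots+\varphi_L$ can be excised in small central sequences.
\end{proposition}

Of the two lemmas below, the first produces a column annihilated by a given
$y$, and the second computes the compression by that column.

\begin{lemma}\label{LemComparison}
Assume that $A$ is simple and has strict comparison, and let $(e,f)$ be
admissible. For every non-invertible $y\in M_k(A)_+$ and every $z\in J_+$,
there is a column $r\in M_{k,1}(A^\infty)$ such that
\[
r^*r=e,\qquad fr=r,\qquad yr=0,\qquad zr=0.
\]
\end{lemma}

\begin{proof}
Put $w=(1-f)+y+z\in M_k(A^\infty)$. Its three summands are positive, so it is
enough to solve $r^*r=e$ and $r^*wr=0$. Fix $0<\varepsilon<1/2$ and set
\[
b=(2\varepsilon-w)_+,\qquad p=(\varepsilon-(1-f))_+,\qquad
q=(\varepsilon-y)_+.
\]

We first bound $\tau(b)$ from below, uniformly over limit traces $\tau$. With
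$c$ as in Definition \ref{DefExcision}, the spectral measure of $f$ with
respect to $\tau$ has mass at least $c$ at $1$. Hence
$\tau(p)\geq\varepsilon c$. Since $y$ is not invertible, $q\neq0$, and
simplicity gives a finite sum $1=\sum_iv_i^*qv_i$ in $M_k(A)$. Put
$C=\sum_i\|v_i\|^2$. As $p$ commutes with $M_k(A)$,
\[
\varepsilon c\leq\tau(p)=\sum_i\tau(v_i^*pq\,v_i)\leq C\tau(pq).
\]
Now $\tau$ vanishes on $M_k(J)$, the elements $f$ and $y$ commute, and
$(\alpha+\beta)_+\geq\alpha_+\beta_+$ for real $\alpha,\beta\leq1$. Therefore
\[
\tau(b)=\tau\bigl((2\varepsilon-(1-f)-y)_+\bigr)\geq\tau(pq)
\geq\varepsilon c/C.
\]

Represent $w$ by positive elements $w_n\in M_k(A)$, and put
$b_n=(2\varepsilon-w_n)_+$. For all large $n$ and all $\tau\in T(A)$ we have
\[
d_\tau((e_n-\varepsilon)_+)\leq\tau(e_n)/\varepsilon<\tau(b_n)
\leq d_\tau(b_n),
\]
because $\tau(e_n)\to0$ uniformly while $\liminf_n\min_\tau\tau(b_n)>0$. Apply
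strict comparison to $(e_n-\varepsilon)_+\otimes E_{11}$ and $b_n$, and take
first columns. This gives $t_n\in M_{k,1}(A)$ with
$\|t_n^*b_nt_n-(e_n-\varepsilon)_+\|\to0$. The columns $r_n=b_n^{1/2}t_n$ are
then bounded. Since $b_n^{1/2}w_nb_n^{1/2}\leq2\varepsilon b_n$, the column
$r=(r_n)_n$ satisfies
\[
r^*r=(e-\varepsilon)_+,\qquad r^*wr\leq2\varepsilon\,r^*r\leq2\varepsilon.
\]
As $\varepsilon$ is arbitrarily small, the diagonal argument gives an exact
solution.
\end{proof}

\begin{lemma}\label{LemExposed}
Let $\psi$ be a state on $M_k(A)$ exposed by $y$. If $r\in M_{k,1}(A^\infty)$
and $yr=0$, then $r^*xr=\psi(x)\,r^*r$ for all $x\in M_k(A)$.
\end{lemma}

\begin{proof}
For a state $\theta$ on $A^\infty$, the positive functional
$x\mapsto\theta(r^*xr)$ on $M_k(A)$ vanishes at $y$. It therefore equals
$\theta(r^*r)\psi$. States separate the points of $A^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropMain}]
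Fix an admissible pair $(e,f)$ and a dense sequence $(a_m)_m$ in the unit ball
of $A$, and let $y_l$ expose $\psi_l$. We choose $s_1,\dots,s_L\in J$ in turn.
Given $s_1,\dots,s_{l-1}$, apply Lemma \ref{LemComparison} to $y_l$ and
\[
z=\sum_{l'<l}\ \sum_{m=1}^\infty2^{-m}a_ms_{l'}s_{l'}^*a_m^*\in J_+.
\]
Let $r_1,\dots,r_k$ be the entries of the resulting column $r$, and put
$s_l=\sum_ir_ic_{l,i}$. Then $fs_l=s_l$ and $zs_l=0$, and $s_l\in J$ because
$r_i^*r_i\leq e$. By Lemma \ref{LemExposed},
\[
r_i^*ar_j=r^*(a\otimes E_{ij})r=\psi_l(a\otimes E_{ij})\,e,\qquad a\in A.
\]
Since $e$ commutes with $A$, it follows that $s_l^*as_l=\varphi_l(a)e$. From
$s_l^*zs_l=0$ we get $s_l^*a_ms_{l'}=0$ for all $m$ and all $l'<l$.

By density and by taking adjoints, $s_l^*As_{l'}=0$ whenever $l\neq l'$. Thus
$s=\sum_ls_l$ satisfies $fs=s$ and $s^*as=\sum_l\varphi_l(a)e$ for all
$a\in A$.
\end{proof}

\begin{remark}
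The element $z$ need not be central, and the same $f$ serves for every
summand. This is why we need neither to split $f$ nor to merge the summands
into a single map.
\end{remark}

\section{Proof of (ii)$\Rightarrow$(iii)}\label{Sec3}

It remains to approximate an arbitrary completely positive map by those of
Proposition \ref{PropMain}. The approximation comes from convexity.

\begin{lemma}\label{LemConvex}
For a unital separable C$^*$-algebra $D$, the convex hull of the exposed
states is weak$*$ dense in the state space.
\end{lemma}

\begin{proof}
Choose self-adjoint elements $x_1,x_2,\dots$ with dense span in $D$ and with
$\sum_j\|x_j\|^2<\infty$. The map $\theta\mapsto(\theta(x_j))_j$ is an affine
homeomorphism of the state space onto a norm compact convex subset $K$ of the
real Hilbert space $\ell^2$. We identify the two, and write $|\cdot|$ for the
norm of $\ell^2$.

Given $v\in\ell^2$, let $\psi$ be a point of $K$ farthest from $v$. The series
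\[
y=\sum_j(\psi(x_j)-v_j)(\psi(x_j)1-x_j)
\]
converges in $D$ by the Cauchy-Schwarz inequality, and $\psi(y)=0$. For every
state $\theta$,
\[
2\theta(y)=2\langle\psi-v,\psi-\theta\rangle
=|\psi-\theta|^2+|\psi-v|^2-|\theta-v|^2\geq|\psi-\theta|^2.
\]
So $y$ is positive and exposes $\psi$.

Now take $v=-t\xi$ with $\xi\in\ell^2$ and $t>0$. Expanding
$|\theta+t\xi|^2\leq|\psi+t\xi|^2$ gives
\[
\langle\theta,\xi\rangle\leq\langle\psi,\xi\rangle+|\psi|^2/(2t),
\qquad\theta\in K.
\]
As $K$ is bounded, letting $t\to\infty$ shows that $\langle\cdot,\xi\rangle$
has the same supremum on the exposed states as on $K$. The Hahn-Banach theorem
finishes the proof.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii) of Theorem \ref{ThmMain}]
The completely positive maps that can be excised form a closed set in the
point-norm topology. This follows from the diagonal argument, applied to
$fs=s$ and to $s^*as=\varphi(a)e$ for $a$ in a countable dense set. The
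equation for $a=1$ bounds the approximate solutions. By nuclearity it
therefore suffices to treat $\varphi=\sigma\circ\rho$, where $\rho:A\to M_k$
and $\sigma:M_k\to A$ are completely positive.

The matrix $[\sigma(E_{ij})]_{i,j}$ is positive, so taking its square root
gives $\sigma(E_{ij})=\sum_{l=1}^kc_{l,i}^*c_{l,j}$ with $c_{l,i}\in A$. The
formula $\psi(a\otimes E_{ij})=\rho(a)_{ij}$ defines a positive functional on
$M_k(A)$. Indeed, it is $\rho\otimes\id$ followed by the vector functional of
$\sum_i\delta_i\otimes\delta_i\in\C^k\otimes\C^k$, where $(\delta_i)_i$ is the
standard basis. Thus
\[
\varphi(a)=\sum_{l=1}^k\sum_{i,j=1}^k\psi(a\otimes E_{ij})\,c_{l,i}^*c_{l,j}.
\]
By Lemma \ref{LemConvex}, $\psi$ is a weak$*$ limit of finite sums
$\sum_m\lambda_m\psi_m$ with $\lambda_m\geq0$ and $\psi_m$ exposed.
Substituting these sums for $\psi$ gives maps that converge pointwise to
$\varphi$. Each has the form in Proposition \ref{PropMain}, with summands
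indexed by the pairs $(l,m)$ and with coefficients $\lambda_m^{1/2}c_{l,i}$.
Hence $\varphi$ can be excised in small central sequences.
\end{proof}

\section{Proof of (iii)$\Rightarrow$(iv)$\Rightarrow$(i)}\label{Sec4}

We close the cycle of implications, starting from the definition of the last
condition.

\begin{definition}[{\cite[Definition 4.1]{MS}}]\label{DefSI}
A unital separable C$^*$-algebra $A$ with $T(A)\neq\emptyset$ has
\emph{property (SI)} if each admissible pair $(e,f)$ admits $s\in A_\infty$
with $s^*s=e$ and $fs=s$.
\end{definition}

\begin{proof}[Proof of (iii)$\Rightarrow$(iv) of Theorem \ref{ThmMain}]
Excising the identity map gives $s\in A^\infty$ with $fs=s$ and $s^*as=ae$ for
all $a\in A$. In particular $s^*s=e$. Moreover $s\in A_\infty$, since
\[
(as-sa)^*(as-sa)=a^*ae-a^*ea-a^*ae+a^*ea=0.\qedhere
\]
\end{proof}

The last implication uses two quoted results.
\begin{itemize}
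\item \emph{Connes's theorem} \cite{Con}. An injective II$_1$ factor with
separable predual is isomorphic to the hyperfinite II$_1$ factor
$\mathcal{R}$. Recall that a von Neumann algebra generated by a nuclear
C$^*$-algebra is injective \cite[Section 9.3]{BO}.
\item \emph{The dimension drop criterion.} A unital separable C$^*$-algebra
$A$ is $\Zjs$-absorbing if, for every $k\geq2$, there are
$c_1,\dots,c_k,s\in A_\infty$ with
\begin{equation}\label{Relations}
c_1\geq0,\qquad c_ic_j^*=\delta_{ij}c_1^2,\qquad
\sum_{i=1}^kc_i^*c_i+s^*s=1,\qquad c_1s=s.
\end{equation}
These relations present the dimension drop algebra $I(k,k+1)$ by
\cite[Proposition 2.1]{Sat} (see also \cite[Proposition 5.1]{RW}). Since
$\Zjs$ is an inductive limit of such algebras, \cite[Proposition 2.2]{TW}
gives the conclusion.
\end{itemize}

The next lemma says that $J$ is a $\sigma$-ideal in the sense of Kirchberg;
see \cite[Section 4]{KR}.

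\begin{lemma}\label{LemSigma}
For every separable C$^*$-subalgebra $B\subset A^\infty$, some positive
contraction $g\in J$ commutes with $B$ and satisfies $gx=x$ for all
$x\in B\cap J$.
\end{lemma}

\begin{proof}
The ideal $B\cap J$ has an approximate unit of positive contractions that is
quasicentral in $B$ \cite[Theorem 3.12.14]{Ped}. Apply the diagonal argument
to the equations $[g,b]=0$ and $gx=x$, with $b$ and $x$ in countable dense
subsets of $B$ and $B\cap J$.
\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(i) of Theorem \ref{ThmMain}]
Fix $k\geq2$. Let $\tau_0$ be the average of the $N$ extremal tracial states,
and put $\|x\|_2=\tau_0(x^*x)^{1/2}$. Every $\tau\in T(A)$ satisfies
$\tau\leq N\tau_0$, so $J$ consists of the elements $(x_n)_n$ with
$\|x_n\|_2\to0$.

The weak closure $M$ of $A$ in the GNS representation of $\tau_0$ is a direct
sum of $N$ finite injective factors with separable predual. Each contains a
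copy of the simple infinite-dimensional algebra $A$, so each is isomorphic to
$\mathcal{R}$ by Connes's theorem. Writing $\mathcal{R}$ as an infinite tensor
power of $M_k$, we obtain unital systems of $k\times k$ matrix units
$(u_{ij,n})_{i,j}$ in $M$ with $\|[u_{ij,n},a]\|_2\to0$ for all $a\in A$.
Kaplansky's density theorem provides contractions $x_{i,n}\in A$ with
$\|x_{i,n}-u_{1i,n}\|_2\to0$. Modulo $J$, the elements $x_i=(x_{i,n})_n$
satisfy
\begin{equation}\label{ModJ}
x_1\equiv x_1^*x_1\equiv x_1^2,\quad x_ix_j^*\equiv\delta_{ij}x_1,\quad
\sum_ix_i^*x_i\equiv1,\quad[x_i,a]\equiv0\ \ (a\in A).
\end{equation}

Take $g$ from Lemma \ref{LemSigma} for $B=C^*(A,x_1,\dots,x_k)$. The element
$h=(1-g)^{1/2}$ commutes with $B$ and annihilates $B\cap J$, so multiplication
by $h$ turns the congruences \eqref{ModJ} into equalities. Hence the
contractions $c_i=hx_i$ lie in $A_\infty$ and satisfy
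\[
c_1=hx_1^*x_1\geq0,\qquad c_ic_j^*=\delta_{ij}c_1^2,\qquad
\sum_ic_i^*c_i=1-g.
\]
Since $h\equiv1$, we have $c_1^m\equiv x_1$ for all $m\in\N$. For every limit
trace $\tau$ it follows that
\[
k\tau(c_1^m)=\sum_i\tau(x_ix_i^*)=\sum_i\tau(x_i^*x_i)=1.
\]
Thus $(g,c_1)$ is admissible, and property (SI) gives $s\in A_\infty$ with
$s^*s=g$ and $c_1s=s$. The relations \eqref{Relations} now hold, so
$A\otimes\Zjs\cong A$.
\end{proof}

Together with R\o rdam's implication (i)$\Rightarrow$(ii), this proves
Theorem \ref{ThmMain}. As in \cite{KR}, the finiteness of the set of extremal
traces is needed only for (iv)$\Rightarrow$(i).

\end{document}
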